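\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A coaxial vernier pendulum for short-range tests of Lorentz invariance in gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most sensitive proposed searches for Lorentz violation in short-range gravity use striped plates and a modulated gap. We consider instead a ring of $N$ tungsten strips inside a rotating tube with $N+\mu$ teeth. Symmetry forbids a Newtonian torque at the signal frequency and selects the anisotropy of azimuthal order $\mu$. We obtain the transfer coefficients in closed form at every even mass dimension $d\ge6$ and show that two tubes determine all $4d-10$ observable coefficients. We also prove an upper limit on the torque available to any pendulum of given mass, radius and gap. For $d=6$ and $8$, the thin-strip limit of the design comes within a factor of 2.6 of the limit for external sources. With the mass, minimum gap and assumed torque noise of the striped proposals, the 14 statistical uncertainties at $d=6$ fall by factors of about 19 to 83, to below $7\times10^{-11}\,{\rm m^2}$. All 22 at $d=8$ are below $10^{-16}\,{\rm m^4}$.
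\end{abstract}

\maketitle

\section{Introduction}

General Relativity assumes that no direction or state of motion is locally preferred. A quantum theory of gravity need not share this property, and the Standard-Model Extension (SME) lists the terms through which Lorentz invariance violation (LIV) could appear at low energy \cite{K04}. Pure-gravity terms of even mass dimension $d\ge6$ add to the Newton potential an anisotropic part that falls as $r^{3-d}$ \cite{BKX,KM}. They are therefore sought at small separations.

Data from tests of the inverse-square law limit the 14 Cartesian coefficients with $d=6$ near $10^{-9}\,{\rm m^2}$ \cite{early,comb6}, and the 22 coefficients with $d=8$ near $10^{-12}\,{\rm m^4}$ \cite{comb8}. The uniform plates of those tests respond to LIV only through their edges. Shao \emph{et al.} \cite{Shao} showed that striped plates on an I-shaped pendulum recover much of the lost signal. Later studies refined the number and orientation of the stripes \cite{Chen,Jin22,Jin24}. The most recent, by Wang \emph{et al.} \cite{Wang}, also optimizes the registration of the patterns, which raises its design score by up to 7.3\% at $d=6$ and 35.6\% at $d=8$. It projects marginalized uncertainties of order $10^{-9}\,{\rm m^2}$ and $10^{-15}\,{\rm m^4}$ for the most favorable spherical coefficients. All of these designs modulate the gap, and their responses are computed numerically.

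Rotating patterned sources are well established in tests of the inverse-square law \cite{EW}. The idea of giving the pendulum and source different periods is due to Bobowski, Patel and Faizal \cite{BPF}. They found numerically that flat disks with $N-1$ and $N$ fins suppress isotropic forces while retaining a model anisotropy. They did not calculate the response to SME coefficients.

In this work we apply such a mismatch, or vernier, to coaxial cylinders and choose it to fit the angular structure of the SME potential. The response can then be found exactly and compared with a limit that holds for all shapes. The design improves on the projections of Refs.~\cite{Jin22,Wang} by an order of magnitude or more. The transfer coefficients and the limit are derived results. The projected uncertainties also require an assumption about noise, stated in Sec.~V.

\section{Lorentz-violating potential at arbitrary mass dimension}

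We treat one even $d\ge6$ at a time, to first order in the coefficients, and write $n=d-4$. The correction to the potential energy of two point masses is $-Gm_1m_2u(\vec r)$, where \cite{KM}
\begin{equation}
u(\vec r)=\frac1{r^{n+1}}\sum_{j=n,\,n+2}\ \sum_{\mu=-j}^{j}k^{\rm lab}_{j\mu}Y_{j\mu}(\vartheta,\phi).
\label{u}
\end{equation}
The laboratory $z$ axis is vertical and the $x$ axis points south. The case $d=6$ is the potential studied in Ref.~\cite{Shao}, written in the spherical basis.

The constants to be measured are the $4d-10$ real components of the Sun-centered coefficients $k_{jm}\equiv k^{N(d)}_{jm}$, which obey $k_{j,-m}=(-1)^mk_{jm}^*$. At colatitude $\chi$ and local sidereal time $T$ \cite{KM},
\begin{equation}
k^{\rm lab}_{j\mu}=\sum_m e^{im\omega_\oplus T}d^{\,j}_{\mu m}(-\chi)\,k_{jm},
\label{rot}
\end{equation}
where $\omega_\oplus$ is the sidereal frequency. The Wigner matrix $d^{\,j}$ is real and orthogonal, and its extreme row satisfies
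\begin{equation}
\big[d^{\,j}_{jm}\big]^2=\binom{2j}{j+m}\cos^{2j+2m}\frac\chi2\;\sin^{2j-2m}\frac\chi2 .
\label{row}
\end{equation}
No entry of this row vanishes for $0<\chi<\pi$. Away from the poles, the time dependence of the single component $k^{\rm lab}_{jj}$ thus determines every $k_{jm}$ with that $j$.

\section{Coefficients measurable with coaxial masses}

Suppose the pendulum is invariant under a rotation by $2\pi/N$ about the fiber, and the source under a rotation by $2\pi/N'$ about the same axis. Let $\theta$ and $\psi$ be their orientations. Their interaction energy is a sum of terms $e^{i(p'N'\psi-pN\theta)}$ with integers $p,p'$.

Rotating both bodies by $\alpha$ multiplies the contribution of a potential proportional to $e^{i\mu'\phi}$ by $e^{i\mu'\alpha}$. That potential therefore contributes only when
\begin{equation}
p'N'-pN=\mu' .
\label{sel}
\end{equation}
We choose
\begin{equation}
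N'=N+\mu,\quad 0<\mu\le n+2,\quad N>2n+4,
\end{equation}
and turn the source uniformly, $\psi=\Omega T$. The signal with carrier frequency $N'\Omega$ has $p'=1$. Since $|\mu'|\le n+2$, Eq.~(\ref{sel}) then forces $p=1$ and $\mu'=\mu$.

Only $k^{\rm lab}_{j\mu}$ contributes to this signal. Newtonian gravity, like any isotropic force, has $\mu'=0$ and contributes nothing, whatever the heights and profiles of the bodies. If $N$ and $N'$ are coprime, its lowest frequency is $NN'\Omega$.

For a mismatch of one and patterns that are half filled, the oscillating terms have odd $p$ and $p'$, so no even $\mu'$ can couple. This is consistent with the null at half filling reported in Ref.~\cite{BPF}.

To find the useful values of $\mu$, take a source that is long and uniform in $z$. The pendulum may have any height. Write the horizontal separation as $\zeta=x+iy=\varrho e^{i\phi}$. The substitution $z=\varrho\cot\vartheta$ gives
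\begin{align}
U(\zeta)&\equiv\int_{-\infty}^\infty u\,dz=\sum_{j\mu}w_{j\mu}k^{\rm lab}_{j\mu}\frac{e^{i\mu\phi}}{\varrho^{n}},\\
w_{j\mu}&=\int_{-1}^1Y_{j\mu}(\vartheta,0)\,(1-\xi^2)^{(n-2)/2}d\xi ,
\end{align}
with $\xi=\cos\vartheta$.

For odd $\mu$ the integrand is odd and $w_{j\mu}=0$. For even $|\mu|\le n-2$, the weight is $(1-\xi^2)^{|\mu|/2}$ times a polynomial of degree $n-2-|\mu|$. It is then a combination of associated Legendre functions $P_l^{|\mu|}$ with $l\le n-2<j$, and $w_{j\mu}=0$ by orthogonality. Only $|\mu|=n$ and $n+2$ remain:
\begin{align}
U=2\,{\rm Re}\Big[&\frac{w_{nn}k^{\rm lab}_{nn}+w_{n+2,n}k^{\rm lab}_{n+2,n}}{\bar\zeta^{\,n}}\nonumber\\
&+w_{n+2,n+2}\,k^{\rm lab}_{n+2,n+2}\frac{\zeta}{\bar\zeta^{\,n+1}}\Big].
\label{U}
\end{align}

For even $j$, the harmonics needed at $\phi=0$ are
\begin{align*}
Y_{jj}&=c_j\sin^j\vartheta,\qquad c_j^2=\frac{(2j+1)!!}{4\pi(2j)!!},\\
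Y_{j,j-2}&=c_j\sqrt{\tfrac{j}{2j-1}}\,\sin^{j-2}\vartheta\,[(2j-1)\xi^2-1].
\end{align*}
Define $I_l=\int_{-1}^1(1-\xi^2)^ld\xi=2(2l)!!/(2l+1)!!$. An extra factor $\xi^2$ in this integral divides it by $2l+3$. Hence
\begin{align}
w_{nn}&=c_nI_{n-1},\qquad w_{n+2,n+2}=c_{n+2}I_n,\nonumber\\
w_{n+2,n}&=\frac{2}{2n+1}\sqrt{\frac{n+2}{2n+3}}\;c_{n+2}I_{n-1}.
\label{w}
\end{align}
The mismatch $\mu=n+2$ isolates $j=n+2$. The mismatch $\mu=n$ then supplies $j=n$.

\section{Lorentz-violating torque on the pendulum}

\subsection{Transfer coefficients}

The pendulum is a ring of height $H$ occupying $a_1<r_1<b_1$. It contains $N$ equally spaced vertical strips, shaped as annular sectors, which fill a fraction $f$ of the circumference. Their density exceeds that of the material between them by $\rho_1$. The source has $N'$ teeth with density contrast $\rho_2$, which occupy $a_2<r_2<b_2$ and fill half of the circumference. The gap is $g=a_2-b_1$. Axially symmetric parts of either body do not affect the signal.

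Put $\zeta=r_2e^{i\phi_2}-r_1e^{i\phi_1}$. Since $r_1<r_2$, the binomial series gives
\begin{align}
\frac1{\bar\zeta^{\,n}}&=\sum_{l\ge0}\binom{l+n-1}{n-1}\frac{r_1^l}{r_2^{l+n}}\,e^{i(l+n)\phi_2-il\phi_1},
\label{s1}\\
\frac{\zeta}{\bar\zeta^{\,n+1}}&=\sum_{l\ge-1}e^{i(l+n+2)\phi_2-il\phi_1}\nonumber\\
&\times\left[\binom{l+n}{n}\frac{r_1^l}{r_2^{l+n}}-\binom{l+n+1}{n}\frac{r_1^{l+2}}{r_2^{l+n+2}}\right].
\label{s2}
\end{align}
The second line follows by multiplying the first series, with $n$ replaced by $n+1$, by $\zeta$.

The signal comes from $l=N$. The integral of $e^{-iN\phi_1}$ over the strips is $2\sin(\pi f)e^{-iN\theta}$, and that of $e^{iN'\phi_2}$ over the teeth is $2e^{iN'\psi}$. The radial integrals are
\begin{equation}
J_l=\frac{b_1^{l+2}-a_1^{l+2}}{l+2}\;\frac{a_2^{2-l-n}-b_2^{2-l-n}}{l+n-2}.
\label{J}
\end{equation}
We insert these in the energy $E=-GH\iint\rho_1\rho_2U\,d^2\zeta_1d^2\zeta_2$, integrated over the cross sections of the strips and teeth. For $\mu=n$ or $n+2$, the torque $-\partial E/\partial\theta$ is
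\begin{equation}
\tau={\rm Im}\Big[e^{i(N'\psi-N\theta)}\sum_j\Lambda_{j\mu}k^{\rm lab}_{j\mu}\Big],
\label{tau}
\end{equation}
with transfer coefficients
\begin{align}
\Lambda_{j\mu}&=8G\rho_1\rho_2HN\sin(\pi f)\,w_{j\mu}R_\mu,
\label{Lam}\\
R_n&=\binom{N+n-1}{n-1}J_N,\nonumber\\
R_{n+2}&=\binom{N+n}{n}J_N-\binom{N+n+1}{n}J_{N+2}.\nonumber
\end{align}

Equation (\ref{Lam}) is exact for an infinitely long source. Appendix~A shows that the correction for finite length is exponentially small. The other harmonics of the source have odd $p'\ge3$. By Eq.~(\ref{sel}) they need $p'\mu\ge N$, so they carry a factor of order $(b_1/a_2)^{N^2/\mu}$ or less.

The factor $R_n$ is always positive. The factor $R_{n+2}$ is positive at least when $(N+1)/(N+n+1)>(b_1/a_2)^2$, because the bracket in Eq.~(\ref{s2}) is then positive everywhere. This holds for all large $N$. With Eq.~(\ref{row}), it follows that one suitable pendulum and two sources determine all $4d-10$ coefficients, for every even $d\ge6$ and at every nonpolar site.

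\subsection{Upper limit for arbitrary shapes}

Consider any pendulum of mass $M$ lying within a distance $b$ of the fiber, and any source of density at most $\rho$ separated from it by at least $g$. Let $\|k_j\|^2=\sum_m|k_{jm}|^2$. Appendix~B proves that the torque due to the coefficients with a given $j$ obeys
\begin{equation}
|\tau|\le C_{\rm any}\frac{G\rho Mb}{g^{n-1}}\|k_j\|,\qquad C_{\rm any}=\frac{\sqrt{\pi\kappa_j}}{n-1},
\label{bound}
\end{equation}
where
\begin{equation}
\kappa_j=\frac{(n+1+j)^2(j+1)^2}{4(j+1)^2-1}+\frac{(j-n)^2j^2}{4j^2-1}.
\label{kappa}
\end{equation}
Suppose further that the source is external, meaning that it lies outside the cylinder of radius $c=b+g$ about the fiber. Then $C_{\rm any}$ and $g$ may be replaced by
\begin{equation}
C_{\rm ext}=\frac{C_{\rm any}}{2\sqrt{2n-1}},\qquad
\gamma=\frac{c^2-b^2}{2\sqrt{2c^2-b^2}},
\label{ext}
\end{equation}
and $\gamma/g\to1$ as $g/b\to0$.

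The vernier approaches this limit. Take narrow strips ($f\to0$) of thickness $t\ll g$ on a frame of negligible mass, so that $M=2\pi f\rho_1bHt$. Take deep teeth with $\rho_2=\rho$, and let $g/b\to0$ at fixed $x=Ng/b$. Equation (\ref{J}) gives
\[
J_N\simeq \frac{tb^{3-n}e^{-x}}{N},\qquad \frac{J_{N+2}}{J_N}\simeq1-\frac{2x+2}{N}.
\]
When only $k^{\rm lab}_{j,\pm j}$ are nonzero, the peak torque is $\Lambda_{jj}\|k_j\|/\sqrt2$. It has the form of Eq.~(\ref{bound}), with the constant
\begin{equation}
C_{\rm ver}=\frac{2\sqrt2\,w_{jj}\,x^{n-1}e^{-x}}{(n-1)!}\times
\begin{cases}1,&j=n,\\[1mm] \dfrac{2x+2-n}{n},&j=n+2.\end{cases}
\end{equation}
Table~\ref{tb} compares the three constants. For $d=6$ and $8$, no external source can exceed this limiting torque per unit mass by more than a factor of 2.6. No source of any shape or position can exceed it by more than a factor of 11.

\begin{table}[t]
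\caption{\label{tb}Constants in the upper limits, and the value reached by the thin-strip vernier at the stated $x$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$d$&$j$&$C_{\rm any}$&$C_{\rm ext}$&$C_{\rm ver}$&$x$\\ \hline
6&2&4.49&1.30&0.536&1\\
6&4&6.49&1.87&0.723&2\\
8&4&2.67&0.505&0.256&3\\
8&6&3.31&0.626&0.325&4
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Experimental design with vernier geometry}

We now choose dimensions within the resources of Refs.~\cite{Shao,Wang}. Those designs use a pendulum of 70--72\,g and length about 110\,mm, a 25\,$\mu$m tungsten fiber, and a minimum gap of 0.4\,mm. Following Ref.~\cite{Wang}, we take densities of $19170\,{\rm kg/m^3}$ for tungsten and $2520\,{\rm kg/m^3}$ for glass, and $\chi=59.5^\circ$.

\subsection{Test mass and suspension}

The ring has $a_1=49$\,mm, $b_1=50$\,mm and $H=15$\,mm. Tungsten and glass strips of equal width alternate around it, so $f=1/2$ and $\rho_1=16650\,{\rm kg/m^3}$. A glass disk 1\,mm thick spans the ring and connects it to the fiber. The tungsten, glass strips and disk weigh 44.7, 5.9 and 19.0\,g, for a total of 69.6\,g.

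We use $N=101$ for $d=6$ and $N=301$ for $d=8$. The corresponding strip widths are 1.56 and 0.52\,mm.

\subsection{Source masses and rotation stage}

Each source is a tungsten tube with open axial slots in its inner wall. Its teeth have $a_2=50.4$\,mm, $b_2=53.4$\,mm and $\rho_2=19170\,{\rm kg/m^3}$. The tube extends 20\,mm above and below the ring. A stationary conducting foil in the gap serves as an electrostatic shield.

There are two runs, with $N'=N+n$ and $N'=N+n+2$. They replace the two azimuths of Refs.~\cite{Jin22,Wang}. Each lasts ten sidereal days, matching the integration time of Ref.~\cite{Shao}. We set $\Omega=1.7\,\omega_\oplus$ for $d=6$ and $0.7\,\omega_\oplus$ for $d=8$. The signal period is then 400--500\,s, close to the 500\,s suggested in Ref.~\cite{Shao}.

\subsection{Expected signal}

Table~\ref{tl} lists the values given by Eq.~(\ref{Lam}). These practical designs lie below the limit (\ref{ext}) by factors of about 17 for $d=6$ and 40 for $d=8$, mainly because the strips are thick and part of the mass is glass.

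\begin{table}[t]
\caption{\label{tl}Transfer coefficients for $G=6.674\times10^{-11}$ in SI units.}
\begin{ruledtabular}
\begin{tabular}{ccccccl}
$d$&$N'$&$j$&$\mu$&$w_{j\mu}$&$R_\mu$&$\Lambda_{j\mu}$\\ \hline
6&103&2&2&0.5150&9.565\,mm$^2$&$1.272\times10^{-6}$\,Nm/m$^2$\\
6&103&4&2&0.1784&9.565\,mm$^2$&$0.441\times10^{-6}$\,Nm/m$^2$\\
6&105&4&4&0.4720&14.28\,mm$^2$&$1.740\times10^{-6}$\,Nm/m$^2$\\ \hline
8&305&4&4&0.4046&4.506&$1.403$\,Nm/m$^4$\\
8&305&6&4&0.0725&4.506&$0.251$\,Nm/m$^4$\\
8&307&6&6&0.3926&5.403&$1.632$\,Nm/m$^4$
\end{tabular}
\end{ruledtabular}
\end{table}

By Eqs.~(\ref{rot}) and (\ref{tau}), the torque consists of lines at $N'\Omega+m\omega_\oplus$ with complex amplitudes
\begin{equation}
Z_m=\sum_j\Lambda_{j\mu}\,d^{\,j}_{\mu m}(-\chi)\,k_{jm}.
\end{equation}
These lines are mutually orthogonal over a run.

The striped proposals assign an uncertainty $\sigma=0.4\times10^{-16}$\,Nm to each sidereal amplitude \cite{Shao,Jin22}. \emph{We assume the same torque noise}, uncorrelated between runs and flat across the signal band. Their amplitudes multiply $\cos(m\omega_\oplus T)\cos(2\pi f_sT)$, where $f_s$ is the modulation frequency. That function has mean square $1/4$, whereas a single sinusoid has mean square $1/2$. Each of ${\rm Re}\,Z_m$ and ${\rm Im}\,Z_m$ therefore has variance $\sigma^2/2$.

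For $m>0$, both $Z_m$ and $(-1)^mZ_{-m}^*$ measure $k_{jm}$. Define
\begin{equation}
D_{jm}=[d^{\,j}_{jm}]^2+[d^{\,j}_{j,-m}]^2,\qquad D_{j0}=[d^{\,j}_{j0}]^2 .
\end{equation}
A least-squares fit to the run with $\mu=n+2$ gives, for each real component,
\begin{equation}
(\delta k_{n+2,m})^2=\frac{\sigma^2}{2\Lambda_{n+2,n+2}^2D_{n+2,m}} .
\label{v1}
\end{equation}

We subtract this estimate from the other run and fit $k_{nm}$. The error in the subtraction enters with the factor
\[
\frac{\Lambda_{n+2,n}}{\Lambda_{nn}D_{nm}}\sum_{m'=\pm m}d^{\,n}_{nm'}\,d^{\,n+2}_{nm'} ,
\]
with a single term for $m=0$. By the Cauchy--Schwarz inequality and the orthogonality of $d^{\,n+2}$, the square of the sum is at most $D_{nm}$. Thus
\begin{equation}
(\delta k_{nm})^2\le\frac{\sigma^2/2+\Lambda_{n+2,n}^2(\delta k_{n+2,m})^2}{\Lambda_{nn}^2D_{nm}} .
\label{v2}
\end{equation}
These estimators are unbiased with all coefficients free. A joint fit can only reduce the variances, so Eqs.~(\ref{v1}) and (\ref{v2}) bound the marginalized uncertainties.

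Table~\ref{t6} gives the results for $d=6$. For comparison we use the published transfer coefficients of the two-azimuth striped experiment \cite{Jin22}, read in the units $10^{-9}\,{\rm Nm/m^2}$ of Ref.~\cite{Shao}. For each $m$ they form a complex matrix $\Gamma$, with one row per azimuth and one column per $j$. The covariance is $\sigma^2(\Gamma^\dagger\Gamma)^{-1}$, halved for $m=0$. The smallest resulting uncertainty, $0.9\times10^{-9}\,{\rm m^2}$, agrees with the best sensitivity quoted in Ref.~\cite{Wang}. The vernier improves every coefficient, by factors of about 19 to 83.

\begin{table*}[t]
\caption{\label{t6}Statistical $1\sigma$ uncertainties of the real components at $d=6$, for equal noise and running time. The entries $\Gamma$ combine pairs of real coefficients from Table 1 of Ref.~\cite{Jin22}, in units of $10^{-9}\,{\rm Nm/m^2}$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
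$j$&$m$&$\Gamma$, azimuth $3\pi/5$&$\Gamma$, azimuth $\pi/6$&Stripes ($10^{-11}$\,m$^2$)&$D_{jm}$&Vernier ($10^{-11}$\,m$^2$)&Ratio\\ \hline
2&0&$-25.3$&$-10.7$&142&0.207&6.5&22\\
2&1&$20.5-4.0i$&$13.3+18.7i$&263&0.467&3.7&71\\
2&2&$17.8-14.5i$&$12.9+36.4i$&110&0.326&4.3&26\\
4&0&$19.0$&$-8.2$&189&0.083&5.6&34\\
4&1&$18.9-19.4i$&$8.5+2.9i$&286&0.225&3.4&83\\
4&2&$-14.1+4.1i$&$-14.7+4.9i$&232&0.315&2.9&80\\
4&3&$-6.4+16.7i$&$16.8-22.6i$&120&0.273&3.1&39\\
4&4&$1.5+14.3i$&$22.9+33.1i$&94&0.104&5.0&19
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{t8} gives the results for $d=8$. Here we compare only with the headline figure of Ref.~\cite{Wang}. Our least sensitive component is an order of magnitude below the $10^{-15}\,{\rm m^4}$ quoted there for the most sensitive ones.

\begin{table}[t]
\caption{\label{t8}Statistical $1\sigma$ uncertainties at $d=8$, in units of $10^{-17}\,{\rm m^4}$.}
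\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m$&0&1&2&3&4&5&6\\ \hline
$\delta k_{4m}$&8.9&4.7&3.8&4.0&6.6&&\\
$\delta k_{6m}$&8.9&5.2&4.0&3.4&3.6&4.8&9.4
\end{tabular}
\end{ruledtabular}
\end{table}

The gain has three main causes. At equal mass, the ring has 6.7 times the product of patterned area and lever arm. Rotation modulates the whole interaction at the smallest gap, whereas moving plates of period 4.4\,mm from 0.4 to 1.0\,mm uses about 30\% of an exponentially decaying field. Finally, both quadratures carry information, and the two values of $j$ are nearly decoupled.

\subsection{Error budget}

The fiber and its load are unchanged, so its thermal noise is the same as in Ref.~\cite{Shao}. The remaining entries in this subsection are estimates, made with the 4\,$\mu$m tolerance adopted there.

A static error of shape or alignment gives a Newtonian torque that is periodic in $\psi$. Its spectrum contains only multiples of $\Omega$. For the chosen rates, these are orthogonal over a run to all signal lines with $m\ne0$. Static errors therefore bias only the two coefficients with $m=0$.

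To estimate that bias, we expand the Newtonian line potential $-2\ln|\zeta|$ in the same way as Eq.~(\ref{s1}). The energy at $N'\Omega$ is proportional to the moment $\int\bar\zeta_1^{\,N'}dm_1$ of the pendulum about the source axis. Let the fiber be displaced from this axis by the complex vector $s$, and let $Q_l$ denote the corresponding moments about the fiber at $\theta=0$. Then
\begin{equation}
\int\bar\zeta_1^{\,N'}dm_1=\sum_{\nu\ge0}\binom{N'}{\nu}\bar s^{\,\nu}Q_{N'-\nu}\,e^{-i(N'-\nu)\theta}.
\label{leak}
\end{equation}
A pendulum with $N'$ strips would feel a torque $\tau_0=8G\rho_1\rho_2HJ_{N'}$, with $J$ evaluated at $n=0$. The worst case is $N'=103$, for which $\tau_0=5.9\times10^{-13}$\,Nm.

For a perfect ring, the leading term of Eq.~(\ref{leak}) has $\nu=\mu$. It gives about
\[
\tau_0\binom{103}{2}\frac{|s|^2}{b_1^2}=2\times10^{-17}\,{\rm Nm}
\]
at $|s|=4\,\mu$m. This is below the uncertainty $\sigma/\sqrt2=2.8\times10^{-17}$\,Nm of a line.

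Shape errors of size $\delta$ generate the other moments, with relative size $\epsilon$ of order $N'\delta/b_1$ at most. We allow $\epsilon=0.02$. The $\nu=0$ term can then reach $1.2\times10^{-14}$\,Nm, which would limit $k_{20}$ to $2\times10^{-8}\,{\rm m^2}$. The metrology error of Ref.~\cite{Shao} would impose a similar limit on the stripes.

Here this term can be separated, because only $\nu=\mu$ has the dependence $e^{-iN\theta}$ of the signal. One repeats the measurement at equally spaced orientations of the pendulum and extracts that harmonic in $\theta$. The $m=0$ entries of the tables require this step, with the shape term reproducible to about 0.2\% in the worst case.

Lines with $m\ne0$ are affected if the alignment drifts during the day. A daily change of $0.2\,\mu$m in $s$ changes the $\nu=1$ and $\nu=2$ terms by about $5\times10^{-18}$ and $2\times10^{-18}$\,Nm. This drift is five times the one assumed in Ref.~\cite{Shao}.

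A horizontal magnetic field $B$ induces dipoles whose interaction has exactly the $d=6$, $j=2$ form. For a susceptibility $\chi_m\simeq8\times10^{-5}$ and $B=50\,\mu$T, it imitates
\[
|k^{\rm lab}_{22}|\simeq\frac{2\chi_m^2B^2}{4\pi\mu_0G\rho_1\rho_2}\simeq10^{-10}\,{\rm m^2}.
\]
Tenfold shielding makes this negligible, and an applied field provides a test signal.

We have not calculated the noise from patch potentials, residual gas or the bearing. The facing area is six times that of the striped plates, and a cylindrical shield is harder to build than a flat one. The projected uncertainties scale with the noise actually achieved. If it grew as the square root of the area, every ratio in Table~\ref{t6} would still exceed 7.

\section{A second design with an inner source}

A source can also be placed inside the ring, with $N-\mu$ teeth. The energy calculation of Sec.~IV applies with the two bodies exchanged and $l=N-\mu$. The torque on the ring again carries the factor $N$, with the opposite sign.

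For $d=6$, an inner source with 99 teeth between radii 45.6 and 48.6\,mm gives $|\Lambda_{22}|=1.20\times10^{-6}\,{\rm Nm/m^2}$. It can turn together with the outer source of 105 teeth. The two carriers then differ by $6\Omega=10.2\,\omega_\oplus$, so their sidebands do not overlap. A single run determines all 14 coefficients, with nearly the precision of Table~\ref{t6} in half the time. This arrangement needs a second shield and a support that holds the ring from above the inner source. We have not included their effects.

\section{Summary}

A ring of $N$ strips inside a rotating tube of $N+\mu$ teeth feels no Newtonian torque at the signal frequency. Its response to LIV is given in closed form by Eq.~(\ref{Lam}), and the choices $\mu=d-4$ and $d-2$ determine all observable coefficients of dimension $d$. No geometry can improve on its scaling with mass, radius and gap. For $d=6$ and $8$, its thin-strip limit is within a factor of 2.6 of the upper limit for external sources.

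At the torque noise assumed for the striped experiments, a 70\,g pendulum would reach $(3$--$7)\times10^{-11}\,{\rm m^2}$ for all 14 coefficients with $d=6$. A ring with finer strips would reach $(3$--$10)\times10^{-17}\,{\rm m^4}$ for all 22 with $d=8$. Whether that noise can be attained with the cylindrical geometry remains an experimental question.

\appendix

\section{Finite length of the source}

Let the source extend a distance $\Delta$ beyond each end of the ring. The error in Eq.~(\ref{Lam}) is the torque that the missing material would exert. Each of its points lies at a distance $D\ge\Delta$ from each point of the ring.

The signal involves $\int_0^{2\pi}u\,e^{\pm iN\phi_1}d\phi_1$. Each term of $u$ is a homogeneous polynomial of degree $j$ divided by $(\vec r\cdot\vec r)^{(n+1+j)/2}$. Shift $\phi_1$ by $\pm i\eta$, where
\begin{equation}
\sinh(\eta/2)=\Delta/\sqrt{8b_1b_2},
\end{equation}
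and assume $\cosh\eta\le2$. Throughout the shift,
\begin{equation}
{\rm Re}(\vec r\cdot\vec r)\ge D^2-2r_1r_2(\cosh\eta-1)\ge D^2/2 ,
\end{equation}
so no singularity is crossed.

The complex displacement of the pendulum point has norm at most $2r_1\sinh(\eta/2)\sqrt{\cosh\eta}\le D$. Hence $|\vec r|\le2D$, and $|u|$ remains bounded by a constant times $D^{-n-1}$. This constant is independent of $N$, and the bound is integrable over the missing material.

The shift supplies a factor $e^{-N\eta}$, so the error in the torque is $O(Ne^{-N\eta})$. For $\Delta=20$\,mm we have $\eta=0.273$, and $e^{-N\eta}\simeq10^{-12}$ already at $N=101$.

\section{Proof of the upper limits}

Place the origin at an element of the pendulum, a distance $r_1\le b$ from the fiber. Take $x$ radial and $y$ azimuthal. The torque is at most $Mb$ times the largest azimuthal acceleration,
\begin{equation}
|a_y|=G\left|\int\rho_s(\vec r)\,\frac{F(\hat r)}{r^{n+2}}\,d^3r\right| .
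\end{equation}
Here $\rho_s$ is the source density and $F=r^{n+2}\partial_yu$. The integral converges absolutely. Since $u$ is even, $F$ is odd.

Use $y$ as the polar axis of the harmonics, which leaves $\|k_j\|$ unchanged. The standard gradient formula reads
\begin{align}
r^{n+2}\partial_y\frac{Y_{jm}}{r^{n+1}}={}&-(n+1+j)\,q_{j+1,m}Y_{j+1,m}\nonumber\\
&+(j-n)\,q_{jm}Y_{j-1,m},
\end{align}
where $q_{jm}^2=(j^2-m^2)/(4j^2-1)$. Different values of $m$ are orthogonal, and $q_{jm}$ is largest at $m=0$. Integrating over directions gives
\begin{equation}
\int F^2\,d^2\hat r\le\kappa_j\|k_j\|^2 ,
\label{F2}
\end{equation}
with $\kappa_j$ as in Eq.~(\ref{kappa}).

A general source lies in the region $r\ge g$. A uniform density in that region exerts no force, because $F$ is odd. We may therefore replace $\rho_s$ by $\rho_s-\rho/2$, whose magnitude is at most $\rho/2$. Radial integration yields
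\begin{equation}
|a_y|\le\frac{G\rho}{2(n-1)g^{n-1}}\int|F|\,d^2\hat r .
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{F2}) now give Eq.~(\ref{bound}).

For an external source, the same subtraction can be made on the exterior of the cylinder of radius $c$. Every term in Eqs.~(\ref{s1}) and (\ref{s2}) averages to zero over $\phi_2$, so a uniform cylindrical shell exerts no force on its interior.

Let $L(\hat r)$ be the distance to the cylinder in the direction $\hat r$, and put $W=1/L(\hat r)+1/L(-\hat r)$. Radial integration and the evenness of $|F|$ give
\begin{align}
|a_y|&\le\frac{G\rho}{2(n-1)}\int|F|\,L^{1-n}\,d^2\hat r\nonumber\\
&\le\frac{G\rho}{4(n-1)}\int|F|\,W^{n-1}\,d^2\hat r .
\label{aW}
\end{align}
The numbers $1/L(\hat r)$ and $-1/L(-\hat r)$ are the roots $v$ of
\[
(c^2-r_1^2)v^2-2r_1\hat r_xv-\hat r_x^2-\hat r_y^2=0 .
\]
Their difference is $W$, so $W^2=A\hat r_x^2+A'\hat r_y^2$ with
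\begin{equation}
A=\frac{4c^2}{(c^2-r_1^2)^2},\qquad A'=\frac{4}{c^2-r_1^2}.
\end{equation}
Both increase with $r_1$, and therefore $A+A'\le\gamma^{-2}$. By convexity,
\[
W^{2n-2}\le(A+A')^{n-2}\big(A\hat r_x^{2n-2}+A'\hat r_y^{2n-2}\big).
\]
It follows that
\begin{equation}
\int W^{2n-2}\,d^2\hat r\le\frac{4\pi}{(2n-1)\,\gamma^{2n-2}} .
\end{equation}
Applying the Cauchy--Schwarz inequality to Eq.~(\ref{aW}), with Eq.~(\ref{F2}), proves Eq.~(\ref{ext}).

\end{document}
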